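\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb{C}}}
\def\R{{\mathcal{R}}}
\def\A{{\mathcal{A}}}
\def\OO{{\mathcal{O}}}
\def\FF{{\mathcal{F}}}
\def\Sing{\textup{Sing}\,}
\def\ord{\textup{ord}\,}
\def\gr{\textup{gr}\,}

\title[Commutative rings with prescribed singularities]
{Finitely Generated Commutative Rings of Differential Operators
with Prescribed Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every algebraic hypersurface in $\C^n$, and every germ of an analytic
one, is shown to be the singular locus of a \textit{finitely generated
maximal commutative} ring of partial differential operators with
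constant principal symbols. The rings are Cohen--Macaulay, of rank one
and, in the algebraic case, bispectral. Their Baker--Akhiezer
functions are not rational multiples of $e^{(x,\xi)}$. We prove that
this is unavoidable for a general hypersurface of degree at least two
when $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This paper concerns the poles of commuting partial differential
operators in $n\geq2$ variables. Following Krichever \cite{Kr1},
Berest and Kasman \cite{BK} asked which algebraic or analytic subsets
of $\C^n$ can be the singular locus of a supercomplete commutative ring
of such operators and of its Baker--Akhiezer (BA) function. They showed
that every algebraic hypersurface can. Their rings, however, are not
finitely generated, so they are not coordinate rings of algebraic
varieties. Our aim is to construct rings without this defect, for
analytic as well as algebraic hypersurfaces.

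\subsection{}
The construction of \cite[Theorem 4.2]{BK} starts from polynomials
$\tau(x)$ and $q(\xi)$, say with $q$ irreducible, and conjugates
constant coefficient operators by
$\tau\circ q(\partial)\circ\tau^{-1}$. The common eigenfunction is
\textit{quasi-regular}: it equals $P(x,\xi)e^{(x,\xi)}$ with $P$
rational in $x$ and polynomial in $\xi$. The ring is isomorphic to
$\C+I$, where $I\subset(q)$ is a nonzero ideal of $\C[\xi]$. Such a
ring is never Noetherian, since otherwise $\C[\xi]/(q)$ would be
finite-dimensional. One can of course pass to a finitely generated
subring, but this discards most of the commuting operators. The real
problem is to have finite generation and \textit{maximality} at once.
Kasman and Previato \cite{KP} described the maximal commutative rings
obtained from constant coefficients by Darboux transformations, and
found one in two variables that is not finitely generated.

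The best studied finitely generated examples are those of
Calogero--Moser type \cite{CV,CFV,BZ,BC}, whose poles lie on
hyperplanes. By a theorem of Berest and Veselov \cite{BV} (see also
\cite[Theorem 2.2]{CFV}), this is forced when the ring contains a
Schr\"odinger operator and the eigenfunction is quasi-regular. Kurke,
Osipov and Zheglov \cite[Theorem 2.1]{KOZ} proved finite generation for
rings containing $n$ operators whose characteristic divisors have no
common point. Rational solutions of the KP equation \cite{Kr2} give
finitely generated rings with curved singular loci, but of a very
special kind (Example~\ref{ex:KP}). We know of no earlier result on
finitely generated maximal rings for arbitrary hypersurfaces.

\subsection{}
Our main result is Theorem~\ref{thm:main}. Let $\tau$ be a monic
polynomial of degree $d\geq1$ in $x_1$ whose coefficients are
polynomial or holomorphic functions of $x_2,\ldots,x_n$. We construct a
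maximal commutative ring $\R_\tau$ of operators with constant principal
symbols such that
$$
\R_\tau\cong\bigl(\C+\lambda^{d+1}\C[\lambda]\bigr)[\mu_2,\ldots,\mu_n].
$$
Its coefficients are singular exactly on $\tau^{-1}(0)$, and no gauge
transformation removes these singularities. After a linear change of
coordinates, every algebraic hypersurface and every germ of an analytic
hypersurface has an equation of this form. Thus all hypersurfaces of
degree $d$ occur over one spectral variety, the product of a cuspidal
curve with an affine space. For polynomial $\tau$ we also determine the
whole bispectral dual ring, which is again finitely generated and
maximal (Theorem~\ref{thm:dual}).

The BA function of $\R_\tau$ is explicit, but it has essential
singularities at finitely many finite values of $\lambda$.
Theorem~\ref{thm:obstruction} shows that in general it cannot be taken
quasi-regular. If a complete maximal commutative ring with rational
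coefficients is Noetherian and has a quasi-regular eigenfunction, then
the leading form of the equation of its singular hypersurface is a
product of linear forms. For $n\geq3$ this already excludes the sphere.

\subsection{}
Several ingredients are classical. We use one of Wilson's one-point
conditions \cite{W}, the action of the KP flows on it \cite{SW}, and the
first order case of the operator of \cite{BK}. BA functions with several
essential singularities go back to Krichever \cite{Kr1}. Our treatment
of bispectrality follows the scheme of \cite{BHY,KR}, and the first step
of the maximality proof is as in \cite{KP}. The comparison of poles in
Section~\ref{sec:obstruction} is in the spirit of \cite{BV}. The new
point is the choice of the ring to which the Darboux transformation is
applied. In place of $\C[\partial]$ we use a polynomial ring of
operators that is adapted to $\tau$ and still has constant principal
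symbols.

\section{Commutative rings and Darboux transformations: basic concepts}

All operators have meromorphic coefficients on a domain in $\C^n$, so
rings of operators have no zero divisors. All rings are $\C$-algebras.
We write $x'=(x_2,\ldots,x_n)$ and $\partial_j=\partial/\partial x_j$.

\subsection{The Singular Locus}
A commutative ring $\R$ of operators is \textit{complete} if it contains
$n$ algebraically independent elements. It is \textit{supercomplete} if,
in addition, it cannot be generated by $n$ elements. It has
\textit{rank one} if its generic joint eigenspace is one-dimensional. We
call $\R$ \textit{maximal commutative} if it contains every operator,
defined on any subdomain, that commutes with all its elements.

Conjugation by a function can create any poles whatever, and such poles
should not be counted. A \textit{gauge transformation} is a substitution
$\partial_j\mapsto\partial_j+\gamma_j$, where $\sum\gamma_jdx_j$ is a
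closed meromorphic form.

\begin{definition}
A point is \textit{regular} for $\R$ if some gauge transformation,
defined near it, makes all the coefficients of all the operators in $\R$
holomorphic there. The remaining points form the \textit{singular locus}
$\Sing\R$.
\end{definition}

\begin{lemma}\label{lem:sing}
Let $\tau$ be a monic polynomial in $x_1$ with coefficients holomorphic
in $x'$. Let
$$
K=\partial_1^r+(c-\partial_1\log\tau)\partial_1^{r-1}+\cdots,
\qquad c\in\C,
$$
be an operator involving only $\partial_1$, and let $H$ be a monic
polynomial of degree $N\geq2$. If $\R$ contains an operator $L$ with
$LK=KH(\partial_1)$, then $\tau^{-1}(0)\subset\Sing\R$.
\end{lemma}

\begin{proof}
The operator $L$ commutes with $x_2,\ldots,x_n$, so it involves only
$\partial_1$. Comparing coefficients gives
$$
L=\partial_1^N+c_1\partial_1^{N-1}
+(c_2+N\partial_1^2\log\tau)\partial_1^{N-2}+\cdots
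$$
with constants $c_1,c_2$. A gauge transformation adds $N\gamma_1$ to the
second coefficient, and a polynomial in $\gamma_1$ and
$\partial_1\gamma_1$ to the third. Hence $\partial_1^2\log\tau$ is
holomorphic at every regular point. At a zero of $\tau$, however, its
restriction to the line $x'=\textup{const}$ has a double pole.
\end{proof}

\subsection{Darboux Transformations}\label{sec:darboux}
Let $P=(P_1,\ldots,P_n)$ be commuting operators and let $K\neq0$ be
another operator. Denote by $\A(K)$ the ring of polynomials
$f\in\C[\zeta_1,\ldots,\zeta_n]$ such that
$$
Kf(P)=L_fK
$$
for some differential operator $L_f$. This operator is unique, and
$f\mapsto L_f$ is a homomorphism. Suppose that $H(P)=QK$ for an operator
$Q$ and a nonzero polynomial $H$. Then $\A(K)$ contains the ideal
$H\C[\zeta]$, and $L_{hH}=Kh(P)Q$.

\begin{lemma}\label{lem:unique}
In this situation, fix $\zeta$ with $H(\zeta)\neq0$. Suppose that the
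local solutions of $P_i\chi=\zeta_i\chi$, $1\leq i\leq n$, are the
multiples of a function $E\neq0$. Then $\psi=KE$ is nonzero, and its
multiples are the only local solutions of
\begin{equation}\label{eq:system}
L_f\chi=f(\zeta)\chi,\qquad f\in H\C[\zeta].
\end{equation}
In particular, $\psi$ is an eigenfunction of every operator that
commutes with these $L_f$.
\end{lemma}

\begin{proof}
Clearly $\psi$ solves \eqref{eq:system}, and $Q\psi=H(\zeta)E\neq0$. Let
$\chi$ be any solution. Since $QL_{hH}=h(P)H(P)Q$, the function $Q\chi$
is an eigenfunction of $H(P)$ and of $P_iH(P)$, with eigenvalues
$H(\zeta)$ and $\zeta_iH(\zeta)$. Therefore $P_iQ\chi=\zeta_iQ\chi$, and
$Q\chi=cE$. Finally, $H(\zeta)\chi=KQ\chi=c\psi$.
\end{proof}

To show that eigenvalues are polynomial, we shall use the following
fact about a unique factorization domain $B$. If $0\neq b\in B$ and $f$
lies in the fraction field of $B$, then
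\begin{equation}\label{eq:ufd}
f^kb\in B\ \text{ for all }k\geq1\quad\Longrightarrow\quad f\in B.
\end{equation}

\section{Ordinary Differential Operators with Parameters}\label{sec:ode}

Let $\OO$ be either $\C[x']$ or the ring of holomorphic functions on a
domain in $\C^{n-1}$. In this section and the next we fix
\begin{equation}\label{eq:tau}
\tau=x_1^d+a_1x_1^{d-1}+\cdots+a_d,\qquad a_k\in\OO,\quad d\geq1,
\end{equation}
and put
$$
m=d+1,\qquad
D=\tau\circ\partial_1\circ\tau^{-1}=\partial_1-\partial_1\log\tau.
$$
The kernel of $D$ consists of the products of $\tau$ with functions of
$x'$. Since $\partial_1^m\tau=0$, division by $D$ gives
$\partial_1^m=QD$ for an operator $Q$ involving only $\partial_1$.

\subsection{Wilson's One-Point Condition}
Define $t_1,\ldots,t_d\in\OO$ by
\begin{equation}\label{eq:times}
\exp\Bigl(\sum_{k=1}^dt_k\lambda^k\Bigr)\equiv
1+\sum_{k=1}^d\frac{(d-k)!}{d!}\,a_k\lambda^k\pmod{\lambda^m}.
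\end{equation}
Each $t_k$ is a polynomial in $a_1,\ldots,a_k$. Let $t_0\in\OO$ be
arbitrary for the moment, and set
$$
\theta(x',\lambda)=\sum_{k=0}^dt_k(x')\lambda^k,\qquad
\theta_j=\partial\theta/\partial x_j\quad(j\geq2).
$$
Expanding the exponential, we obtain
\begin{equation}\label{eq:schur}
\partial_\lambda^d\,e^{\lambda x_1+\theta}\big|_{\lambda=0}=e^{t_0}\tau .
\end{equation}
In other words, $\tau$ is obtained from $x_1^d$ by the KP flows with
times $t_k(x')$.

\begin{lemma}\label{lem:wilson}
For $f\in\C[\lambda]$, the operator $D$ annihilates
$\partial_\lambda^d(fe^{\lambda x_1+\theta})|_{\lambda=0}$ if and only if
$f\in\C+\lambda^m\C[\lambda]$.
\end{lemma}

\begin{proof}
By the Leibniz rule this function is
$$
e^{t_0}\Bigl(f(0)\tau+\sum_{k=1}^d\binom dkf^{(k)}(0)\,p_{d-k}\Bigr),
$$
where $p_r$ is monic of degree $r$ in $x_1$. The last sum has degree
less than $d$, so it lies in $\ker D$ only when it is zero. This happens
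exactly when $f^{(k)}(0)=0$ for $1\leq k\leq d$.
\end{proof}

\subsection{Differentiation in the Parameters}
To obtain a complete ring we need $n-1$ more commuting operators that
preserve $\ker D$. There are two obvious choices. The operators
$\partial_1^m\partial_j$ have constant symbols and lead to the
non-Noetherian rings of \cite{BK}. The Zakharov--Shabat operators
$\partial_j-\theta_j(x',\partial_1)$ lead to a finitely generated ring,
but their principal symbols in general depend on $x'$. We shall take the
\textit{difference} of the two.

\section{Finitely Generated Rings of Partial Differential
Operators}\label{sec:main}

\subsection{The Initial Ring}
Put $t_0=\kappa(x_2^2+\cdots+x_n^2)/2$, where $\kappa\in\C$ is chosen so
that
\begin{equation}\label{eq:hess}
\det\Bigl(\frac{\partial^2\theta}{\partial x_i\partial x_j}(x',\omega)
\Bigr)_{2\leq i,j\leq n}\not\equiv0
\qquad\text{whenever }\omega^m=1.
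\end{equation}
At a fixed point $x'$ each determinant is a monic polynomial in
$\kappa$, so only finitely many values are excluded. Define
\begin{equation}\label{eq:M}
M_j=(\partial_1^m-1)\partial_j+\theta_j(x',\partial_1),
\qquad j=2,\ldots,n.
\end{equation}
These operators commute with $\partial_1$, and also with each other,
because $\partial_i\theta_j=\partial_j\theta_i$. For
$f\in\C[\lambda,\mu]$, where $\mu=(\mu_2,\ldots,\mu_n)$, we write
$\hat f=f(\partial_1,M_2,\ldots,M_n)$.

If $\lambda^m\neq1$, the equations $\partial_1\chi=\lambda\chi$ and
$M_j\chi=\mu_j\chi$ determine all the logarithmic derivatives of $\chi$.
Their solutions are the multiples of
\begin{equation}\label{eq:E}
E=\exp\Bigl(\lambda x_1+\frac{(\mu,x')-\theta(x',\lambda)}{\lambda^m-1}\Bigr).
\end{equation}
An operator that annihilates all these functions is zero. Indeed, fix
$\lambda$ and replace $\partial_1$ by $\lambda$. This gives an operator
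in $\partial_2,\ldots,\partial_n$ that annihilates a fixed nonzero
function times every exponential in $x'$, and so vanishes.

The principal symbol of $M_j$ is $\xi_1^m\xi_j$. The substitution
$\lambda=\xi_1$, $\mu_j=\xi_1^m\xi_j$ takes distinct monomials to
distinct monomials. Give $\lambda$ weight $1$ and each $\mu_j$ weight
$m+1$. Then the principal symbol of $\hat f$ is the image of the highest
weight part of $f$ under this substitution. In particular, it is
constant, and it is nonzero if $f\neq0$.

\subsection{The Darboux Transformation}
We apply Section~\ref{sec:darboux} with
$P=(\partial_1,M_2,\ldots,M_n)$, $K=D$ and $H=\lambda^m$. Let
$$
\A_d=\bigl(\C+\lambda^m\C[\lambda]\bigr)[\mu_2,\ldots,\mu_n].
$$

\begin{lemma}\label{lem:stab}
We have $\A(D)=\A_d$. For $f\in\A_d$, the coefficients of $L_f$ belong
to $\OO[x_1,\tau^{-1}]$.
\end{lemma}

\begin{proof}
Since $(\lambda^m-1)^{-1}\equiv-1\pmod{\lambda^m}$, we have
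$E=e^{\lambda x_1+\theta-(\mu,x')}(1+O(\lambda^m))$ near $\lambda=0$. By
\eqref{eq:schur},
$$
\phi_\mu:=\partial_\lambda^dE\big|_{\lambda=0}=\tau e^{t_0-(\mu,x')}
\in\ker D.
$$
For any polynomial $f$, division by $D$ gives a unique decomposition
$D\hat f=LD+S$ in which $S$ does not involve $\partial_1$. Both $L$ and
$S$ have coefficients in $\OO[x_1,\tau^{-1}]$. The operator $S$ is zero
if and only if it annihilates all $\phi_\mu$. Hence $f\in\A(D)$ if and
only if $D\hat f\phi_\mu=0$ for all $\mu$. Now
$$
\hat f\phi_\mu=\partial_\lambda^d(fE)\big|_{\lambda=0}
=e^{-(\mu,x')}\,\partial_\lambda^d(fe^{\lambda x_1+\theta})\big|_{\lambda=0},
$$
and Lemma~\ref{lem:wilson} completes the proof.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\tau$ be as in \eqref{eq:tau}, and let $\kappa$
satisfy \eqref{eq:hess}. The commutative ring
$\R_\tau=\{L_f:f\in\A_d\}$ has the following properties.
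\begin{enumerate}
\item[(a)] Its elements have coefficients in $\OO[x_1,\tau^{-1}]$ and
constant principal symbols.
\item[(b)] Both $\R_\tau$ and its ring of symbols $\gr\R_\tau$ are
isomorphic to $\A_d$. Thus $\R_\tau$ is a finitely generated
Cohen--Macaulay algebra of dimension $n$. It is supercomplete, the least
number of generators being $n+d$.
\item[(c)] It has rank one, with BA function
$\psi=(\lambda-\partial_1\log\tau)E$.
\item[(d)] It is maximal commutative.
\item[(e)] Its singular locus is exactly $\tau^{-1}(0)$.
\item[(f)] No local change of variables, combined with conjugation by a
function, turns it into a ring of constant coefficient operators.
\end{enumerate}
\end{theorem}

\begin{proof}
The relation $L_fD=D\hat f$ shows that $L_f$ and $\hat f$ have the same
principal symbol. Together with Lemma~\ref{lem:stab}, this proves (a).
It also gives the two isomorphisms in (b), since $\A_d$ is spanned by
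monomials. The ring $\A_d$ is free over $\C[\lambda^m,\mu]$, with basis
$1,\lambda^{m+1},\ldots,\lambda^{2m-1}$. It is generated by the $n+d$
elements $\lambda^m,\ldots,\lambda^{2m-1},\mu_2,\ldots,\mu_n$, which are
linearly independent modulo the square of the maximal ideal that they
generate. This proves (b). Part (c) is Lemma~\ref{lem:unique}. Part (e)
follows from (a) and from Lemma~\ref{lem:sing} applied to
$L_{\lambda^m}$.

To prove (d), let $A$ commute with $\R_\tau$. Shrink the domain so that
the coefficients of $A$ are holomorphic and $\tau\neq0$. By
Lemma~\ref{lem:unique}, $A\psi=f(\lambda,\mu)\psi$ whenever
$\lambda\neq0$ and $\lambda^m\neq1$. At a fixed point $x$, every
derivative of $E$ is the product of $E$ with an element of
$$
B=\C[\lambda,(\lambda^m-1)^{-1},\mu].
$$
Applying the powers of $A$ to $\psi$, we find that
$f^k\,(\lambda-\partial_1\log\tau)\in B$ for all $k$. So $f\in B$ by
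\eqref{eq:ufd}. Write $f=g(\lambda,\mu)/r(\lambda)$ in lowest terms; the
roots of $r$ are $m$-th roots of unity. The operators $ADr(\partial_1)$
and $D\hat g$ agree on all the functions \eqref{eq:E}, and therefore
\begin{equation}\label{eq:sat}
ADr(\partial_1)=D\hat g.
\end{equation}

Suppose that $r(\omega)=0$. On functions of the form
$e^{\omega x_1}h(x')$, the operator $M_j$ acts as
\textit{multiplication} by $\theta_j(x',\omega)$. Applying
\eqref{eq:sat} to $e^{\omega x_1}$ therefore gives
$$
0=(\omega-\partial_1\log\tau)\,
g\bigl(\omega,\theta_2(x',\omega),\ldots,\theta_n(x',\omega)\bigr).
$$
The first factor is not identically zero. By \eqref{eq:hess}, the map
$x'\mapsto(\theta_j(x',\omega))_j$ takes every nonempty open set to a
set with nonempty interior. Hence $g(\omega,\mu)\equiv0$, that is,
$\lambda-\omega$ divides $g$. This is a contradiction. So $f$ is a
polynomial and $AD=D\hat f$. By Lemma~\ref{lem:stab}, $f\in\A_d$ and
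$A=L_f$.

Finally, suppose that a transformation as in (f) took $\R_\tau$ into
$\C[\partial_y]$. By (d), the image would be all of $\C[\partial_y]$,
which contradicts (b).
\end{proof}

\begin{corollary}\label{cor:all}
Every algebraic hypersurface in $\C^n$, and every germ of an analytic
hypersurface, is the singular locus of a supercomplete, finitely
generated, maximal commutative ring of rank one with constant principal
symbols. In the algebraic case the coefficients are regular functions on
the complement of the hypersurface.
\end{corollary}

\begin{proof}
A generic linear change of coordinates preserves the constancy of
symbols and brings the equation to the form \eqref{eq:tau}. In the
analytic case this is the Weierstrass preparation theorem.
\end{proof}

\begin{remark}
In the coordinates $\xi_1=\lambda$, $\xi_j=\mu_j/(\lambda^m-1)$, the BA
function is
\begin{equation}\label{eq:psi}
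\psi=(\lambda-\partial_1\log\tau)\,e^{(x,\xi)+\eta(x',\lambda)},
\qquad\eta=\frac{\theta(x',\lambda)}{1-\lambda^m}.
\end{equation}
Since $\deg_\lambda\theta<m$, the function $\psi/\lambda$ has the
standard asymptotics $(1+O(\lambda^{-1}))e^{(x,\xi)}$ as
$\lambda\to\infty$.
\end{remark}

\subsection{The Dual Ring}
Let $\OO=\C[x']$, and use the spectral coordinates
$\xi=(\lambda,\xi_2,\ldots,\xi_n)$ of \eqref{eq:psi}. The operators
$$
X_j=\frac{\partial}{\partial\xi_j}\quad(j\geq2),\qquad
X_1=\frac{\partial}{\partial\lambda}
-\frac{\partial\eta}{\partial\lambda}(X_2,\ldots,X_n,\lambda)
$$
commute. The solutions of $X_i\chi=x_i\chi$, $1\leq i\leq n$, are the
multiples of $E$. By induction on the order in $\partial/\partial\lambda$,
every operator in $\xi$ can be written as $\sum c_\alpha(\xi)X^\alpha$.
It then multiplies $E$ by the polynomial $\sum c_\alpha(\xi)x^\alpha$,
so it is determined by its action on $E$.

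The $X_i$ commute with $D$. Hence, for $g\in\C[x]$,
\begin{equation}\label{eq:gX}
g(X)\psi=D(gE)=g\psi+(\partial_1g)E.
\end{equation}
In particular, $\tau(X)\psi=\lambda\tau E$. Put
$$
K^\flat=\lambda\,\tau(X)-(\partial_1\tau)(X),\qquad
Q^\flat=\lambda^{-1}\tau(X).
$$
Then $K^\flat E=\tau\psi$ and $Q^\flat\psi=\tau E$, so that
$Q^\flat K^\flat=\tau(X)^2$.

\begin{theorem}\label{thm:dual}
The operators in $\xi$ that have $\psi$ as an eigenfunction, with
eigenvalue depending only on $x$, are exactly
$$
\Lambda_g=g(X)-h(X)\circ\lambda^{-1}\circ\tau(X),
$$
where $g,h\in\C[x]$ and $\partial_1g=h\tau$. They form a maximal
commutative ring of rank one. It is isomorphic to the finitely generated
Cohen--Macaulay algebra
$\A^\flat=\{g\in\C[x]:\partial_1g\in\tau\C[x]\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:gX}, $\Lambda_g\psi=g\psi$. Hence
$\Lambda_gK^\flat=K^\flat g(X)$, and $g\mapsto\Lambda_g$ is an injective
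homomorphism. As $\A^\flat\supset\tau^2\C[x]$, Lemma~\ref{lem:unique}
applies with $P=X$, $K=K^\flat$ and $H=\tau^2$. It shows that the ring
has rank one, and that every operator commuting with it has $\psi$ as an
eigenfunction. Maximality will therefore follow from the first assertion.

Let $\Lambda\psi=g(x)\psi$. Then
$\Lambda^kK^\flat E=g^k(\lambda\tau-\partial_1\tau)E$, and the left side
is a polynomial in $x$ times $E$. So $g$ is a polynomial by
\eqref{eq:ufd}. Write $g(X)-\Lambda=\sum c_\alpha(\xi)X^\alpha$ and put
$c=\sum c_\alpha x^\alpha$. Applying this operator to $\psi$ and using
\eqref{eq:gX}, we get $(\partial_1g)E=D(cE)$. Equivalently,
$$
\frac{\partial_1g}{\tau}\,e^{\lambda x_1}
=\partial_1\Bigl(\frac c\tau\,e^{\lambda x_1}\Bigr).
$$
For fixed $x'$, the right side has no residues in $x_1$, for all
$\lambda$ in an open set. At a pole $x_1=b$ of $\partial_1g/\tau$, the
residue of the left side would be $e^{\lambda b}$ times a nonzero
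polynomial in $\lambda$. So there are no such poles, and since $\tau$ is
monic, it divides $\partial_1g$. Now $(\Lambda-\Lambda_g)K^\flat$
annihilates $E$, and hence $\Lambda=\Lambda_g$.

It remains to describe $\A^\flat$. As a $\C[x']$-module it has the basis
consisting of $1$ and the polynomials
$G_k=\int_0^{x_1}x_1^k\tau\,dx_1$, $k\geq0$. Here $G_k$ has degree $m+k$
in $x_1$ and constant leading coefficient. Comparing degrees, we see
that $\A^\flat$ is free over $\C[x',G_0]$ with basis
$1,G_1,\ldots,G_d$.
\end{proof}

\section{Noetherian Rings with Quasi-Regular
Eigenfunctions}\label{sec:obstruction}

We now show that the factor $e^\eta$ in \eqref{eq:psi} cannot in general
be dispensed with. Let $\FF=\C(x)$. A quasi-regular function is
$\psi=Ke^{(x,\xi)}=K(x,\xi)e^{(x,\xi)}$ with $0\neq K\in\FF[\partial]$;
we identify operators with their full symbols. We use
Section~\ref{sec:darboux} with $P=(\partial_1,\ldots,\partial_n)$, and
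put
$$
\R(K)=\{L_f:f\in\A(K)\}\cong\A(K).
$$
If $A\in\FF[\partial]$ and $A\psi=f(\xi)\psi$, then $f$ is a polynomial
by \eqref{eq:ufd}, and $A=L_f$. So a maximal commutative ring with
rational coefficients and eigenfunction $\psi$ must be $\R(K)$.

\subsection{Reduction to a Factorization}

\begin{lemma}\label{lem:factor}
If $\R(K)$ is complete, then $H(\partial)=QK$ for some
$Q\in\FF[\partial]$ and some nonzero $H\in\C[\xi]$.
\end{lemma}

\begin{proof}
Let $J=\FF[\partial]K$, so that $Jh(\partial)\subset J$ for
$h\in\A(K)$. Let $J'$ be the set of $A\in\FF[\partial]$ with the
following property: for each $g\in\C[\xi]$ there is a nonzero
$h\in\A(K)$ with $Ag(\partial)h(\partial)\in J$. This is a left ideal,
and it is stable under right multiplication by $\C[\partial]$.

We claim that $J'\neq0$. By completeness, finitely many polynomials
$g_i$ span $\C(\xi)$ over the fraction field of $\A(K)$. Any two nonzero
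left ideals of $\FF[\partial]$ have nonzero intersection (the Ore
property). So there is $A\neq0$ with $Ag_i(\partial)\in J$ for all $i$.
Every $g$ satisfies $gh=\sum g_ih_i$ with $h,h_i\in\A(K)$ and $h\neq0$.
Hence $A\in J'$.

Now take a nonzero $A\in J'$ with as few nonzero coefficients as
possible, and normalize one of them to be $1$. The commutators
$[\partial_j,A]$ lie in $J'$ and have fewer nonzero coefficients, so
they vanish. Thus $A\in\C[\partial]$, and $Ah(\partial)\in J$ for some
nonzero $h\in\A(K)$.
\end{proof}

The principal symbol of $K$ then divides that of $H$ in $\FF[\xi]$.
After multiplying $K$ on the left by a rational function, we may
therefore assume that its principal symbol is constant. We call such a
$K$ \textit{normalized}. Normalization changes $\R(K)$ only by a gauge
transformation.

\subsection{Expansions at Infinity}
Each $a\in\FF$ has a Laurent expansion
$a(x/\varepsilon)=\sum a_j(x)\varepsilon^j$, in which $a_j$ is
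homogeneous of degree $-j$. The \textit{leading form} of a polynomial is
its homogeneous part of highest degree. For an irreducible polynomial
$p$, let $\OO_p$ be the local ring of $\C[x]$ at $(p)$.

\begin{lemma}\label{lem:infinity}
Let $a=b/c$ be in lowest terms, and let $p$ be an irreducible factor of
the leading form of $c$. Then $a_j\notin\OO_p$ for some $j$.
\end{lemma}

\begin{proof}
The homogenizations $\tilde b,\tilde c\in\C[x,\varepsilon]$ are coprime,
and $a(x/\varepsilon)$ is a power of $\varepsilon$ times
$\tilde b/\tilde c$. If all the $a_j$ lie in $\OO_p$, then
$\tilde b\in\tilde c\,\OO_p[[\varepsilon]]$. The ring
$\OO_p[[\varepsilon]]$ is the $\varepsilon$-adic completion of the local
ring $T=\C[x,\varepsilon]_{(p,\varepsilon)}$, so it is faithfully flat
over $T$. Hence $\tilde c$ divides $\tilde b$ in $T$, and by coprimality
it is a unit there. But $\tilde c\in(p,\varepsilon)$.
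\end{proof}

Expanding the coefficients of an operator $A$ gives symbols
$A_j(x,\xi)$, and composition becomes
\begin{equation}\label{eq:comp}
(AB)_j=\sum_{i+k+|\alpha|=j}\frac1{\alpha!}\,
\partial_\xi^\alpha A_i\;\partial_x^\alpha B_k .
\end{equation}
In particular, the lowest nonzero terms multiply.

\begin{theorem}\label{thm:obstruction}
Suppose that $\R(K)$ is complete and Noetherian. Normalize $K$, and let
$\tau$ be the least common denominator of its coefficients. Then
$\Sing\R(K)\subset\tau^{-1}(0)$, and the leading form of $\tau$ is a
product of linear forms.
\end{theorem}

\begin{proof}
After a linear change of coordinates and a scaling, $K$ is monic in
$\partial_1$. Division by $K$ then shows that every $L_f$ has
coefficients in $\C[x,\tau^{-1}]$. This proves the first assertion.

Take $H(\partial)=QK$ as in Lemma~\ref{lem:factor}. The ideal
$H\C[\xi]$ of the Noetherian ring $\A(K)$ is finitely generated, so
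$\C[\xi]$ is a finite $\A(K)$-module. Consequently, on every irreducible
hypersurface $Z\subset\C^n$, some $n-1$ elements of $\A(K)$ are
algebraically independent. Thus
\begin{equation}\label{eq:rank}
\dim\textup{span}\{\nabla f(\xi):f\in\A(K)\}\geq n-1
\quad\text{for generic }\xi\in Z.
\end{equation}

Since $K$ is normalized, $\deg_\xi K_0=\ord K$, while
$\deg_\xi K_j<\ord K$ for $j\neq0$. The product of the lowest terms of
$Q$ and $K$ is $H$, whose degree is $\ord Q+\ord K$. So the lowest term
of $K$ is $K_0$, and it divides $H$ in $\FF[\xi]$. Its leading form in
$\xi$ has constant coefficients, so $K_0=q(\xi)\in\C[\xi]$.

Let $0\neq f\in\A(K)$ and write $L=L_f$. The relation
$LK=Kf(\partial)$ shows that the lowest term of $L$ is $L_0=f$. For
$j\geq1$, it gives by \eqref{eq:comp}
\begin{equation}\label{eq:rec}
qL_j+\sum_{l=1}^{j-1}\ \sum_{i+|\alpha|=j-l}\frac1{\alpha!}\,
\partial_\xi^\alpha L_i\;\partial_x^\alpha K_l=0 .
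\end{equation}
In particular, $L_1=0$.

Let $p$ be an irreducible factor of the leading form of $\tau$. By
Lemma~\ref{lem:infinity}, there is a least $k\geq1$ with
$K_k\notin\OO_p[\xi]$. By \eqref{eq:rec}, induction and Gauss's lemma,
$L_j\in\OO_p[\xi]$ for $j\leq k$. The case $j=k+1$ of \eqref{eq:rec}
then yields
$$
qL_{k+1}+(\nabla_\xi f,\nabla_xK_k)\in\OO_p[\xi].
$$
Write $K_k=p^{-s}B$, where $s\geq1$ and $B\in\OO_p[\xi]$ has nonzero
image $\bar B$ in $F_p[\xi]$, with $F_p=\OO_p/(p)$. Multiply the last
relation by $p^{s+1}$ and reduce modulo $p$. We find that
$$
q\ \text{ divides }\ \bar B\cdot(\nabla f,\nabla p)
\quad\text{in }F_p[\xi].
$$
But $\deg_\xi\bar B<\deg q$. So some irreducible factor $q_1$ of $q$,
which stays irreducible over $F_p$, occurs in $q$ to a higher power than
in $\bar B$. This factor does not depend on $f$, and it divides
$(\nabla f,\nabla p)$ in $F_p[\xi]$ for every $f\in\A(K)$.

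Hence, for each $\xi\in q_1^{-1}(0)$, the derivative of $p$ in the
direction $\nabla f(\xi)$ is divisible by $p$, and so it is zero. By
\eqref{eq:rank}, $p$ is a polynomial in a single linear form. Being
irreducible and homogeneous, it is linear.
\end{proof}

The theorem also shows that the rings of \cite{BK} cannot, as a rule, be
repaired by enlarging them. Let
$K=\tau\circ q(\partial)\circ\tau^{-1}$ and $N=\deg\tau+1$. Then
$q(\partial)^N=QK$, and the ring of Berest and Kasman contains $L_f$ for
all $f\in q^N\C[\xi]$; see \cite[Remark 4.3]{BK}.

\begin{corollary}
Suppose that $\tau$ is irreducible, that its leading form is not a
product of linear forms, and that $[q(\partial),\tau]\neq0$. Then no
Noetherian commutative subring of $\FF[\partial]$ contains all the
operators $L_f$ with $f\in q^N\C[\xi]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:unique}, such a ring lies in $\R(K)$. It corresponds
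to a Noetherian subring of $\A(K)$ containing $q^N\C[\xi]$, over which
$\C[\xi]$ is therefore finite. Hence $\A(K)$ is Noetherian. The operator
$K$ is normalized. The coefficients of $K-q(\partial)\neq0$ have
negative degree, so the least common denominator of $K$ is a positive
power of $\tau$. This contradicts Theorem~\ref{thm:obstruction}.
\end{proof}

\section{Examples and Concluding Remarks}

\begin{example}
Let $\tau=x_1+a(x')$, where $a$ is an arbitrary holomorphic function.
Then $\theta=t_0+a\lambda$. The ring $\R_\tau$ is generated by
$$
L=\partial_1^2-\frac2{\tau^2},\qquad
L_{\lambda^3}=\partial_1^3-\frac3{\tau^2}\,\partial_1+\frac3{\tau^3},
$$
and the operators
$$
L_{\mu_j}=\partial_j\circ(L-1)+(\partial_ja)\,\partial_1+\kappa x_j
-\frac{\partial_ja}{\tau^2}\Bigl(\partial_1+\frac1\tau\Bigr).
$$
Its spectral variety is the product of the cuspidal cubic with
$\C^{n-1}$, whatever the function $a$.
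\end{example}

\begin{example}
For the sphere, $\tau=x_1^2+a$ with $a=x_2^2+\cdots+x_n^2-1$. We may
take $\kappa=0$, so that $\theta=a\lambda^2/2$ and
$M_j=(\partial_1^3-1)\partial_j+x_j\partial_1^2$. Here
$$
D=\partial_1-\frac{2x_1}\tau,\qquad
Q=\partial_1^2+\frac{2x_1}\tau\,\partial_1+\frac{4a}{\tau^2}.
$$
The ring $\R_\tau$ is generated by
$$
L=DQ=\partial_1^3+\frac{6(a-x_1^2)}{\tau^2}\,\partial_1
-\frac{24x_1a}{\tau^3},
$$
by $D\partial_1Q$ and $D\partial_1^2Q$, and by
$$
L_{\mu_j}=\partial_j\circ(L-1)
+x_j\Bigl(\partial_1^2+\frac{4(a-x_1^2)}{\tau^2}\Bigr)
-\frac{4x_1x_j}{\tau^2}\,Q .
$$
For $n\geq3$, Theorem~\ref{thm:obstruction} shows that no complete
Noetherian ring $\R(K)$ is singular along this sphere.
\end{example}

\begin{example}\label{ex:KP}
The rational KP solutions of \cite{Kr2} show that
Theorem~\ref{thm:obstruction} is sharp: every product of linear forms
$\ell_1\cdots\ell_d$ occurs as a leading form. Choose coordinates and
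scale the forms so that $\partial_1\ell_i=1$. Take distinct
$\lambda_i\in\C$, and put $\phi_i=\ell_ie^{\lambda_ix_1}$. The Wronskian
of the $\phi_i$ in $x_1$ is $\tau e^{\sum\lambda_ix_1}$, where the
leading form of $\tau$ is a nonzero multiple of $\ell_1\cdots\ell_d$.
Let $K$ be the monic operator in $\partial_1$ of order $d$ that
annihilates the $\phi_i$.

Put $H=\prod(\xi_1-\lambda_i)^2$, and choose polynomials $h_j$ with
$h_j'(\lambda_i)=\partial_j\ell_i$. The operators $H(\partial_1)$ and
$\partial_j-h_j(\partial_1)$ preserve
$\ker K=\{\sum g_i(x')\phi_i\}$. Division by $K$ then shows that their
symbols lie in $\A(K)$. As $\C[\xi]$ is finite over the ring generated
by these symbols, $\R(K)$ is complete and finitely generated. By
Lemma~\ref{lem:sing}, its singular locus is $\tau^{-1}(0)$.
\end{example}

We end with the limits of these results. In \cite{BK} the polynomial $q$
is arbitrary, whereas we use only $q=\xi_1$. We do not know whether
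singular hypersurfaces in $x$ and in $\xi$ can be prescribed
independently with both rings finitely generated and maximal.
Theorem~\ref{thm:obstruction} imposes no restriction on plane curves,
and we have not decided whether every plane curve occurs for a
Noetherian ring with a quasi-regular eigenfunction. Finally, in the
analytic case Theorem~\ref{thm:main} covers all germs, and globally all
hypersurfaces with an equation \eqref{eq:tau}. It says nothing about
global analytic hypersurfaces with infinitely many sheets.

\end{document}
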